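\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}

\title{A $3$-Approximation for Diamond Hitting Set\\ and Even Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two close relatives of feedback vertex set in graphs with non-negative vertex costs. Diamond hitting set asks for a cheapest set of vertices whose removal leaves a cactus. Even cycle transversal asks for a cheapest set of vertices that meets every even cycle. Neither problem has a $(2-\epsilon)$-approximation under the Unique Games Conjecture. The best known ratios, $9$ and $10$ respectively, are due to Fiorini, Joret, and Pietropaoli and date from 2010.

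We give a deterministic $3$-approximation for both problems. More generally, we obtain ratio $3$ for deletion to a cactus whose cycle lengths lie in any prescribed set. We build on the weak density constraints studied by Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge. Those constraints fail for cacti. We repair them by orienting each surviving cycle fractionally towards its vertices, and we show that the repaired constraint is tight within a factor of $3$ on every suitably pruned solution.
\end{abstract}

\section{Introduction}
A graph is a \emph{cactus} if each of its edges lies on at most one cycle. We do not require a cactus to be connected. Let $G=(V,E)$ be an undirected graph with vertex costs $c:V\to\mathbb{Q}_{\ge0}$. In the \emph{diamond hitting set} problem (DHS), we seek a minimum cost set $X\subseteq V$ such that $G-X$ is a cactus. Equivalently, $X$ must meet every \emph{diamond}, that is, every subgraph formed by three internally disjoint paths with the same two ends. In the \emph{even cycle transversal} problem (ECT), we seek a minimum cost set $X$ such that $G-X$ has no even cycle. Every diamond contains an even cycle, so ECT asks that $G-X$ be a cactus with only odd cycles.

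Both problems are at least as hard to approximate as vertex cover. To see this, add for each edge $uv$ two expensive vertices adjacent to both $u$ and $v$. Hence neither problem has a $(2-\epsilon)$-approximation for a fixed $\epsilon>0$ under the Unique Games Conjecture \cite{KR08}. A recent preprint proves the hardness of vertex cover assuming only $P\ne NP$ \cite{OAI26}.

For the feedback vertex set problem (FVS), where $G-X$ must be a forest, ratio $2$ was achieved by Bafna, Berman, and Fujito \cite{BBF99} and by Becker and Geiger \cite{BG96}. Chudak, Goemans, Hochbaum, and Williamson \cite{CGHW98} explained these algorithms through linear programming. Much less is known once some cycles may survive. Fiorini, Joret, and Pietropaoli \cite{FJP10} designed a primal-dual $9$-approximation for DHS, based on a family of sparsity inequalities, and obtained ratio $10$ for ECT. G\"oke, Koenemann, Mnich, and Sun \cite{GKMS22} gave a primal-dual $47/7$-approximation for ECT in planar graphs. Constant ratios are now known for much wider families of weighted deletion problems, by work of Kim, Lee, and Thilikos \cite{KLT21} and of W{\l}odarczyk \cite{Wlo25}, but those results do not aim at small constants. As far as we know, $9$ and $10$ are still the best ratios for DHS and ECT in general graphs. This raises the following question.

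\begin{question}\label{q:main}
Can the ratios $9$ for DHS and $10$ for ECT be brought closer to the ratio $2$ of FVS?
\end{question}

We approach this question through the polyhedral study of FVS by Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge \cite{CCFKW23} (see also \cite{CCK26}). They work with the \emph{weak density constraint}
\begin{equation}\label{eq:wd}
\sum_{v\in V}(d(v)-1)x_v\ \ge\ |E|-|V|
\end{equation}
and its analogues for subgraphs, where $x$ is the indicator vector of the deleted set. They derive it by orienting each surviving edge fractionally towards its ends and summing a capacity constraint over the vertices. They also show that ratio $2$ for FVS follows by alternating between \eqref{eq:wd} and covering constraints for single cycles.

Constraint \eqref{eq:wd} is not valid for DHS or ECT. Each surviving cycle can lower its left side by one, and a cactus may have almost half as many cycles as vertices. In a cubic graph, this bound on the loss is as large as the whole right side.

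\subsection{Results}
We treat both problems at once. In the \emph{$L$-cactus deletion} problem, we are given a graph $G$ on $n$ vertices, vertex costs, and a set $L\subseteq\{2,\dots,n\}$. We seek a minimum cost set $X$ such that $G-X$ is a cactus in which the length of every cycle belongs to $L$.

\paragraph{Approximation ratio.} Our main result answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $3$-approximation for $L$-cactus deletion with non-negative vertex costs.
\end{theorem}

Taking $L$ to consist of all lengths, or of the odd lengths, gives the following.

\begin{corollary}
DHS and ECT have deterministic polynomial-time $3$-approximations.
\end{corollary}

The choice $L=\{3\}$ gives ratio $3$ for hitting all cycles of length at least four in a simple graph. The algorithm also handles edge deletion (Remark~\ref{rem:edge}). We do not reach the lower bound of $2$, and the exact threshold remains open. The running time contains a very large constant, which we have not tried to reduce.

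\paragraph{A density constraint for cacti.} The main ingredient is a statement about graphs that involves neither the costs nor $L$. A \emph{deletion pair} of a graph $H=(V,E)$ is a pair $(X,R)$ with $X\subseteq V$ and $R\subseteq E(H-X)$ such that $K:=H-X-R$ is a cactus. The pair is \emph{pruned} if it has the following two properties.
\begin{enumerate}[label=(P\arabic*)]
\item The ends of every edge of $R$ lie in the same component of $K$, and they are not joined by a path consisting of two bridges of $K$.
\item For every $f\in X$, some component of $K$ contains either at least three neighbors of $f$, or exactly two neighbors of $f$ that are not joined by a bridge of $K$.
\end{enumerate}
Informally, nothing can be put back if we may create only bridges and triangles. We call $H$ \emph{irreducible} if it is non-empty and simple, and every non-empty set of at most $100$ vertices has at least three neighbors outside the set.

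\begin{theorem}\label{thm:density}
Given an irreducible graph $H=(V,E)$, one can compute in polynomial time positive integer weights $w$ on $V\cup E$, each at most $24|V|$, and an integer $B$ such that
\begin{enumerate}[label=(\arabic*)]
\item $w(X)+w(R)\ge B$ for every deletion pair $(X,R)$, and
\item $w(X)+w(R)\le 3B$ for every pruned deletion pair $(X,R)$.
\end{enumerate}
\end{theorem}

Part (1) is the repaired form of \eqref{eq:wd}. Its proof resembles the orientation argument of \cite{CCFKW23}, with cycles in place of edges. Each surviving cycle is split equally among its vertices, and each vertex has a capacity. A vertex that loses an edge may have capacity to spare, and it passes this capacity along the lost edge. This lowers the weights of the vertices on triangles, which is what makes part (2) true. The proof of part (2) extends the counting of witness cycles in \cite{BBF99,BG96,CGHW98} by a charging argument.

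\paragraph{From the constraint to the algorithm.} We use the local ratio method of Bar-Yehuda and Even \cite{BE85}. As in \cite{CCFKW23}, we alternate between a density constraint and covering constraints for single cycles. In our case the latter are needed only for triangles. To reach an irreducible graph, we replace small pieces with at most two attachment vertices by edges that carry tables of costs. This is a simple form of weighted protrusion replacement, and related reductions appear in \cite{FJP10,KLT21}.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:density} proves Theorem~\ref{thm:density}. Section~\ref{sec:alg} describes the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Graphs have no loops. They may have parallel edges unless they are called simple, and two parallel edges form a cycle of length two. For a vertex set $A$, we write $E[A]$ for the set of edges with both ends in $A$, and $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. The degree $d(v)$ always refers to the whole graph. For a function $g$ and a set $S$, we write $g(S):=\sum_{s\in S}g(s)$.

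The following identity measures how far \eqref{eq:wd} is from being valid.

\begin{proposition}\label{prop:count}
Let $(X,R)$ be a deletion pair of $H=(V,E)$, and let $K=H-X-R$ have $\kappa$ components and $\gamma$ cycles. Then
\[
\sum_{v\in X}(d(v)-1)+|R|=|E|-|V|+|E[X]|+\kappa-\gamma .
\]
\end{proposition}
\begin{proof}
Since $K$ is a cactus, $|E(K)|=|V|-|X|-\kappa+\gamma$. Substitute this into $|E|=\sum_{v\in X}d(v)-|E[X]|+|R|+|E(K)|$.
\end{proof}

\section{Density Constraints for Cacti}\label{sec:density}
This section proves Theorem~\ref{thm:density}. We define the weights in Section~\ref{sec:weights} and prove part (1) in Section~\ref{sec:valid}. Section~\ref{sec:pruned} reduces part (2) to a statement about tree components, which we prove in Section~\ref{sec:trees}. Throughout, $H=(V,E)$ is irreducible. In particular, every degree is at least three.

\subsection{Capacities and weights}\label{sec:weights}
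A vertex is \emph{small} if its degree is three, and \emph{big} otherwise. An edge is \emph{triangular} if it lies on a triangle. Let $\nu(v)$ be the maximum number of edge-disjoint triangles through $v$. Define
\[
t(v):=\begin{cases}\nu(v)&\text{if }d(v)\le4,\\ 1&\text{if }d(v)=5\text{ and }\nu(v)=2,\\ 0&\text{otherwise,}\end{cases}
\qquad\q\quad U(v):=6(d(v)-2)+2t(v).
\]
We call $U(v)$ the \emph{capacity} of $v$. Note that $t(v)\le\min\{\nu(v),\,d(v)-2,\,2\}$, and that $t(v)=2$ only if $d(v)=4$.

A big vertex $v$ is \emph{centered at} $b$ if $\nu(v)\ge1$ and $b$ is the unique big neighbor of $v$ that lies on every triangle through $v$. For each edge $vz$, we define the amount $\theta(v,z)$ that $v$ passes along $vz$ when it loses this edge. If $vz$ is not triangular, then $\theta(v,z):=0$. If $vz$ is triangular, then
\[
\theta(v,z):=\begin{cases}
2&\text{if $v$ is small and its two neighbors other than $z$ are non-adjacent,}\\
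0&\text{if $v$ is small and its two neighbors other than $z$ are adjacent,}\\
6&\text{if $v$ is centered at $z$,}\\
2&\text{if $v$ is centered at a vertex other than $z$,}\\
4&\text{if $v$ is big and not centered.}
\end{cases}
\]
The weights and the bound in Theorem~\ref{thm:density} are
\begin{align*}
w(v)&:=24(d(v)-1)-U(v)-\sum_{z\in N(v)}\theta(z,v) &&\text{for }v\in V,\\
w(uv)&:=24-\theta(u,v)-\theta(v,u)&&\text{for }uv\in E,\\
B&:=24(|E|-|V|)-U(V)=\sum_{v\in V}\bigl(6(d(v)-2)-2t(v)\bigr).
\end{align*}
Since $0\le\theta\le6$ and $t\le2$, we have $12\le w(uv)\le24$ and $0<12d(v)-16\le w(v)\le24|V|$. All these numbers can be computed in polynomial time, because $\nu(v)$ is the size of a maximum matching in $H[N(v)]$.

\begin{proposition}\label{prop:theta}
Let $vyz$ be a triangle of $H$.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is big, then $\theta(v,y)+\theta(v,z)=8$, and both terms are at least $2$.
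\item $\theta(y,v)+\theta(z,v)\ge4$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $v$ is centered, then it is centered at $y$ or at $z$. This gives (a).

If $y$ and $z$ are both big, then (b) follows from (a). Suppose that $y$ is small and $z$ is big. If $z$ is centered, then it is centered at $v$, so $\theta(z,v)\ge4$ in either case. Finally, suppose that $y$ and $z$ are both small. They have no common neighbor other than $v$, since otherwise $|N(\{y,z\})|=2$. Hence $\theta(y,v)=\theta(z,v)=2$.
\end{proof}

Define the \emph{surplus} of a vertex $v$ as
\[
\sigma(v):=\sum_{z\in N(v)}\theta(z,v)-4t(v).
\]
Applying Proposition~\ref{prop:theta}(b) to $t(v)$ edge-disjoint triangles through $v$ shows that $\sigma(v)\ge0$.

\subsection{Validity via orientation of cycles}\label{sec:valid}
Let $(X,R)$ be a deletion pair and let $K=H-X-R$. Each cycle $C$ of $K$ sends $24/|C|$ to each of its vertices. The \emph{load} of a vertex $v$ of $K$ is
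\[
\mathrm{load}(v):=\sum_{\text{cycles $C$ of $K$ through $v$}}\frac{24}{|C|}\ +\sum_{vz\in E\setminus E(K)}\theta(v,z).
\]

\begin{lemma}\label{lem:load}
Every vertex $v$ of $K$ satisfies $\mathrm{load}(v)\le U(v)$.
\end{lemma}
\begin{proof}
Call a cycle \emph{long} if it has at least four edges. A triangle sends $8$ to $v$, and a long cycle sends at most $6$. The cycles of $K$ through $v$ are edge-disjoint.

Suppose that $v$ is small, so it lies on at most one cycle of $K$. If $\nu(v)=0$, then the load is at most $6=U(v)$. Otherwise $U(v)=8$. If $v$ lies on a triangle of $K$, then $\theta$ is $0$ on its third edge. If $v$ lies on a long cycle of $K$, then the load is at most $6+2$. If $v$ lies on no cycle of $K$, then the load is at most $6$.

Now suppose that $v$ is big, and write $d=d(v)$. Give the edge $vz$ the value $3$ if it lies on a long cycle of $K$, and the value $\theta(v,z)$ otherwise. By Proposition~\ref{prop:theta}(a), the load is at most the sum of these values.

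If $\nu(v)=0$, then this sum is at most $6\lfloor d/2\rfloor\le6(d-2)$. If $\nu(v)\ge2$, then $v$ is not centered, and the sum is at most $4d\le U(v)$.

It remains to consider $\nu(v)=1$. The edges of $H[N(v)]$ pairwise intersect, so they form a star or a triangle. If they form a star with at least three leaves, then $v$ is centered. Hence the numbers $\theta(v,\cdot)$, in decreasing order, are bounded by $(6,2,2,\dots,2)$ or by $(4,4,4,0,\dots,0)$. For $d\ge5$, the sum of the values is therefore at most $3d+3\le6(d-2)$. For $d=4$, we have $U(v)=14$. If no long cycle of $K$ passes through $v$, then the sum is at most $12$. Otherwise, one long cycle contributes $6$, and the other two edges contribute at most $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(1)]
By Proposition~\ref{prop:count} and the definition of $w$,
\[
w(X)+w(R)=24(|E|-|V|+|E[X]|+\kappa)-U(X)-\sum_{uv\in E[X]}\bigl(\theta(u,v)+\theta(v,u)\bigr)-\sum_{v\in V\setminus X}\mathrm{load}(v).
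\]
Indeed, the loads account for $24\gamma$ and for every subtracted term $\theta(z,\cdot)$ with $z\notin X$. The sum over $E[X]$ is at most $12|E[X]|$. By Lemma~\ref{lem:load}, the right side is at least $24(|E|-|V|)-U(V)=B$.
\end{proof}

\subsection{Pruned pairs and their components}\label{sec:pruned}
Fix a pruned deletion pair $(X,R)$ and let $K=H-X-R$. Assign each $f\in X$ to one component of $K$ that witnesses (P2) for $f$. By (P1), every edge of $R$ has both ends in one component. For a vertex $v$ of $K$, let $r_v$ be the number of edges of $R$ at $v$, and let $\theta_R(v):=\sum_{vz\in R}\theta(v,z)$.

We identify a component $T$ of $K$ with its vertex set and use the following notation:
\begin{itemize}
\item $X_T$ is the set of vertices assigned to $T$, and $p_T:=|X_T|$;
\item $e_T$ is the number of edges between $T$ and $X$, so that $e_T\ge2p_T$;
\item $r_T$ is the number of edges of $R$ with both ends in $T$;
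\item $\gamma_T$ is the number of cycles of $K$ in $T$.
\end{itemize}
Counting the ends of edges in $T$ gives
\begin{equation}\label{eq:deg}
\sum_{v\in T}(d(v)-2)=e_T+2r_T+2(\gamma_T-1).
\end{equation}
Define
\begin{equation}\label{eq:phi}
\Phi(T):=18e_T-24p_T+12r_T+36(\gamma_T-1)-6t(T)+\theta_R(T)+\sigma(X_T).
\end{equation}

\begin{lemma}\label{lem:phi}
We have $3B-w(X)-w(R)=\sum_T\Phi(T)$, where the sum is over the components of $K$. Moreover, $\Phi(T)\ge0$ if $\gamma_T\ge1$ or $e_T\ge2p_T+2$.
\end{lemma}
\begin{proof}
For $f\in X$, the definitions give $w(f)=18(d(f)-2)-6t(f)+24-\sigma(f)$. Also, $w(R)=24|R|-\theta_R(V\setminus X)$. Since $3B=\sum_{v\in V}(18(d(v)-2)-6t(v))$, we obtain
\[
3B-w(X)-w(R)=\sum_{v\in V\setminus X}\bigl(18(d(v)-2)-6t(v)+\theta_R(v)\bigr)-24|X|-24|R|+\sigma(X).
\]
Grouping the terms by component and applying \eqref{eq:deg} proves the identity.

Next, $t(v)\le d(v)-2$ and \eqref{eq:deg} give $6t(T)\le6e_T+12r_T+12(\gamma_T-1)$. Since $\theta_R$ and $\sigma$ are non-negative, it follows that $\Phi(T)\ge12(e_T-2p_T)+24(\gamma_T-1)$. This proves the second statement.
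\end{proof}

Part (2) of Theorem~\ref{thm:density} therefore follows from the next lemma.

\begin{lemma}\label{lem:tree}
If $T$ is a tree component of $K$ with $e_T\le2p_T+1$, then $\Phi(T)\ge0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:tree}}\label{sec:trees}
We drop the subscript $T$ from $e_T$ and $r_T$. An edge of $K$ inside $T$ is a \emph{tree edge}. Every other edge of $H$ inside $T$ belongs to $R$. If $T$ were a single vertex, then $p_T=0$ and $e\ge3$, contrary to the hypothesis. So every vertex of $T$ is incident with a tree edge.

Let $N:=N(T)$, which is a subset of $X$ by (P1). For $f\in N$, let $e_f$ be the number of neighbors of $f$ in $T$. Call $f$ \emph{regular} if $f\in X_T$ and $e_f=2$. By (P2), a regular vertex is not adjacent to both ends of a tree edge. Since $e\le2p_T+1$, at most one vertex of $N$ is not regular. If it exists, we call it the \emph{odd} vertex and denote it by $g$. Either $g\notin X_T$ and $e_g=1$, or $g\in X_T$ and $e_g=3$.

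\paragraph{Accounts.} We read \eqref{eq:phi} as a set of accounts and debts.
\begin{itemize}
\item The term $18e-24p_T$ gives $12$ to each regular vertex and $12+6e_g$ to the odd vertex.
\item The term $12r+\theta_R(T)$ gives $6r_v+\theta_R(v)$ to each $v\in T$.
\item Each $v\in T$ \emph{chooses} $t(v)$ edge-disjoint triangles through $v$. The term $-6t(T)$ is a debt of $6$ for each choice.
\end{itemize}
The remaining terms are $\sigma(X_T)-36$.

\begin{claim}\label{cl:types}
Let $vyz$ be a triangle with $v\in T$ and $vy,vz\notin R$. Then either the triangle contains the odd vertex, or $y$ and $z$ are both regular.
\end{claim}
\begin{proof}
If $y,z\in T$, then $vy$ and $vz$ are tree edges. The edge $yz$ then closes a cycle in $K$ or violates (P1), and both are impossible. If exactly one of $y,z$ lies in $T$, then the other is adjacent to both ends of a tree edge, so it is odd. Otherwise $y,z\in N$.
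\end{proof}

\paragraph{Paying the debts.} Let $W$ be the set of vertices of $T$ that are incident with a triangular edge of $R$. We treat the triangles chosen by $v\in T$ as follows.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $v\notin W$. If a chosen triangle contains the odd vertex, then the odd vertex pays for it. Every other chosen triangle is put into a collection $\cS$, to be paid for later. By Claim~\ref{cl:types}, it consists of $v$ and two regular vertices.
\item Suppose that $v\in W$ and $(t(v),r_v)\ne(2,1)$. Then $v$ pays for its chosen triangles.
\item Suppose that $v\in W$, $t(v)=2$ and $r_v=1$, and let $vz$ be the edge of $R$ at $v$. The two chosen triangles cover the four edges at $v$, and $v$ pays for the one that contains $vz$. If the other one contains the odd vertex, then the odd vertex pays for it. If not, then $v$ pays for it and receives $2$ from $z$.
\end{enumerate}
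The triangles chosen by one vertex are edge-disjoint. Hence the odd vertex pays at most $6e_g$ and keeps at least $12$. For the same reason, the triangles of $\cS$ through a regular vertex $f$ use different neighbors of $f$ in $T$, so there are at most two of them.

\begin{claim}\label{cl:accounts}
After these payments, the accounts of the vertices of $T$ hold at least $\max\{0,\,r-e/2\}$ in total.
\end{claim}
\begin{proof}
We first show that a vertex $z$ that gives $2$ in rule (iii) has $r_z\ge2$. In that situation, Claim~\ref{cl:types} shows that the second triangle chosen by $v$ uses two edges from $v$ to $N$. So the first triangle contains the tree edge at $v$, say $vy$. By (P1), the edge $yz$ is not a tree edge. Hence $zv,zy\in R$.

We now bound the final balance of each $v\in T$. If $t(v)=2$, then $\theta(v,\cdot)=4$ on all four edges at $v$, so $\theta_R(v)=4r_v$.
\begin{itemize}
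\item If $r_v=0$, the balance is $0$.
\item If $r_v=1$ and $v\notin W$, the balance is $6$.
\item If $r_v=1$ and $v\in W$, the balance is non-negative. In the last case of rule (iii), it is $6+4+2-12=0$.
\item If $r_v\ge2$, then $v$ gives away at most $2r_v$ under rule (iii). Its balance is at least $4r_v-6$ if $t(v)\le1$, and at least $8r_v-12$ if $t(v)=2$. Both bounds are at least $r_v$.
\end{itemize}
So all balances are non-negative. Their sum is at least $r-r'$, where $r'$ counts the triangular edges $uv\in R$ inside $T$ with $r_u=r_v=1$.

A triangle inside $T$ has at most one tree edge, so it has two adjacent edges in $R$. Hence every triangle on an edge counted by $r'$ has its third vertex in $N$. These edges form a matching, and each of their ends has a neighbor in $N$. Thus $r'\le e/2$.
\end{proof}

Combining the above, we get
\begin{equation}\label{eq:mid}
\Phi(T)\ \ge\ 12|N|-6|\cS|+\sigma(X_T)+\max\{0,\,r-e/2\}-36 .
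\end{equation}

\paragraph{Contacts.} Each triangle of $\cS$ has two regular vertices, and each regular vertex lies on at most two of them. So $|\cS|\le|N|$. By \eqref{eq:mid}, the lemma holds if $|N|\ge6$ or $r\ge36+e/2$. We may therefore assume that $|N|\le5$, $e\le11$ and $r\le41$. By \eqref{eq:deg}, we have $|T|\le e+2r-2\le91$, and hence $|T\cup N|\le96$.

Call $f\in N$ a \emph{contact} if it has a neighbor outside $T\cup N$. Let $A$ consist of $T$ and the vertices of $N$ that are not contacts. Every vertex of $N(A)$ is a contact. Since $H$ is irreducible, there are at least three contacts.

Let $\cS'$ be the set of triangles in $\cS$ whose two regular vertices are both contacts. A vertex of $N$ that is not a contact lies on at most two triangles of $\cS$, so its $12$ units pay for them. Hence $12|N|-6|\cS\setminus\cS'|\ge36$, and \eqref{eq:mid} gives $\Phi(T)\ge\sigma(X_T)-6|\cS'|$. The next claim completes the proof of Lemma~\ref{lem:tree}.

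\begin{claim}
$\sigma(X_T)\ge6|\cS'|$.
\end{claim}
\begin{proof}
Let $\Gamma$ be the simple graph formed by the edges $ff'$ of the triangles $zff'\in\cS'$ with $z\in T$. Let $\Gamma(f)$ be the set of neighbors of $f$ in $\Gamma$, and let $k_f\le2$ be the number of triangles of $\cS'$ through $f$. We record three facts about a triangle $zff'\in\cS'$.
\begin{enumerate}[label=(\alph*)]
\item The vertex $f$ is big. Indeed, it is adjacent to two vertices of $T$, to $f'$, and to a vertex outside $T\cup N$.
\item The two neighbors of $f$ in $T$ are non-adjacent in $H$. They are not joined by a tree edge because $f$ is regular. They are not joined by an edge of $R$ because $z\notin W$.
\item We have $\theta(z,f)\ge2$. If $z$ is big, this is Proposition~\ref{prop:theta}(a). If $z$ is small, then its third edge is a tree edge $zy$, and $y$ is not adjacent to the regular vertex $f'$.
\end{enumerate}
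For a vertex $f$ of $\Gamma$, define
\[
\xi(f):=\sum_{u\in N(f)\setminus\Gamma(f)}\theta(u,f)-2k_f
\qquad\text{and}\qquad
\tau(f):=\sum_{f'\in\Gamma(f)}\theta(f,f')-4t(f)+\xi(f).
\]
By (c), we have $\xi(f)\ge0$. Summing over the vertices of $\Gamma$ gives $\sum_f\sigma(f)=\sum_f\tau(f)+4|\cS'|$. All these vertices lie in $X_T$, so it suffices to show that $\sum_f\tau(f)\ge2|\cS'|$.

Call $f$ \emph{plain} if it has degree four, it lies on exactly one triangle of $H$, and all vertices of this triangle are big. We show that $\tau(f)\ge2|\Gamma(f)|$ if $f$ is not plain.

If $|\Gamma(f)|=2$, then $d(f)\ge5$ and $\nu(f)\ge2$. So $f$ is not centered and $t(f)\le1$, which gives $\tau(f)\ge8-4=4$. Now let $\Gamma(f)=\{f'\}$. There are three cases.
\begin{itemize}
\item Suppose that $t(f)=0$. Then $\tau(f)\ge\theta(f,f')\ge2$.
\item Suppose that $d(f)=5$ and $t(f)=1$. Then $\nu(f)=2$, so $\theta(f,f')=4$ and $\tau(f)=\xi(f)$. Some triangle $fuu'$ avoids $f'$. By (b), at most one of $u,u'$ lies in $T$. Proposition~\ref{prop:theta}(b) and fact (c) now give $\xi(f)\ge4-2=2$.
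\item Suppose that $d(f)=4$. The neighbor of $f$ outside $T\cup N$ has no neighbor in $T$. Together with (b), this shows that every triangle through $f$ contains $f'$. So $t(f)=1$. Since $f'$ is big and $f$ is not plain, $f$ is centered at $f'$. Thus $\tau(f)\ge6-4=2$.
\end{itemize}
If $f$ is plain, with triangle $zff'$, then $\theta(f,f')=4$ and $t(f)=k_f=1$. Hence $\tau(f)=\xi(f)\ge\theta(z,f)-2\ge0$.

Finally, let each non-plain vertex give $2$ to each of its edges in $\Gamma$, and let each plain vertex $f$ give $\tau(f)$ to its only edge in $\Gamma$. An edge with no plain end receives $4$, and it lies on at most two triangles of $\cS'$. An edge with a plain end lies on exactly one triangle $zff'$ of $\cS'$. If its other end is not plain, it receives at least $2$. If both ends are plain, then $z$ is big, and the edge receives at least $\theta(z,f)+\theta(z,f')-4=4$ by Proposition~\ref{prop:theta}(a). So every edge of $\Gamma$ receives at least $2$ for each triangle of $\cS'$ on it.
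\end{proof}

\section{The Approximation Algorithm}\label{sec:alg}
This section proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} introduces a more general problem, and Section~\ref{sec:pieces} shows that it is closed under replacing small pieces by edges. Section~\ref{sec:lr} gives the algorithm and its analysis. The integer $n$ and the set $L\subseteq\{2,\dots,n\}$ are those of the original input, and they stay fixed.

\subsection{Extended instances}\label{sec:ext}
An \emph{extended instance} consists of a graph $H$ and the following non-negative rational \emph{entries}:
\begin{itemize}
\item a cost $c_v$ for deleting each vertex $v$, and a cost $c_e$ for deleting each edge $e$;
\item a cost $c_{e,j}$ for each edge $e$ and each length $j\in\{1,\dots,n\}$;
\item the values of one \emph{penalty} $\psi$. This is a function on the subsets of a set $P$ of at most two vertices. It is non-decreasing under inclusion, and $\psi(\emptyset)=0$.
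\end{itemize}
A \emph{solution} is a deletion pair $(X,R)$ together with a length $\ell(e)\in\{1,\dots,n\}$ for each edge $e$ that lies on a cycle of $K=H-X-R$. The lengths on each cycle must sum to an element of $L$. The cost of the solution is
\[
\sum_{v\in X}c_v+\sum_{e\in R}c_e+\sum_{e\text{ on a cycle of }K}c_{e,\ell(e)}+\psi(P\setminus X).
\]
We say that the solution \emph{uses} the entries in this sum. Bridges of $K$ cost nothing. Whenever an edge ceases to lie on a cycle, we drop its length, which cannot raise the cost.

A triangle of $H$ is \emph{free} if its three edges can be given lengths of cost zero that sum to an element of $L$.

\begin{lemma}[Pruning]\label{lem:prune}
Suppose that $H$ is simple, every triangle is free, and $\psi=0$. Then any solution can be turned, in polynomial time, into a solution of no greater cost whose deletion pair is pruned.
\end{lemma}
\begin{proof}
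If an edge of $R$ violates (P1), remove it from $R$. It becomes a bridge, or it forms a triangle with two former bridges.

If a vertex $f\in X$ violates (P2), remove it from $X$ and keep all its edges to $K$. Each component of $K$ receives at most one of these edges, or two edges that form a triangle with a former bridge.

In both cases the new graph is a cactus, and each new cycle is a triangle. We give these triangles lengths of cost zero. Each step decreases $|X|+|R|$.
\end{proof}

\subsection{Replacing small pieces}\label{sec:pieces}
Suppose that $\psi=0$. A \emph{piece} has a set $A$ of inner vertices, a set $P$ of terminals, and a set $D$ of edges. It is of one of two kinds:
\begin{enumerate}[label=(\alph*)]
\item $A=\emptyset$, the set $D$ consists of two parallel edges, and $P$ consists of their ends;
\item $H$ is simple, $1\le|A|\le100$, $P=N(A)$, $|P|\le2$, and $D$ is the set of edges with an end in $A$.
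\end{enumerate}
A non-empty graph with no piece is irreducible. In a simple graph, we can find a piece by inspecting the components of $H-P$ for all sets $P$ with $|P|\le2$.

\begin{lemma}\label{lem:piece}
Given an instance $I$ with $\psi=0$ and a piece, one can compute in polynomial time an instance $I'$ and a number $a\ge0$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The total number of vertices and edges is smaller in $I'$ than in $I$.
\item $\OPT(I')+a\le\OPT(I)$.
\item A solution of $I'$ of cost $C$ can be turned, in polynomial time, into a solution of $I$ of cost at most $C+a$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{partial solution} is a solution on the graph $(A\cup P,D)$, with the costs of the terminals set to zero. For $S\subseteq P$, let $h(S)$ be the minimum cost of a partial solution that keeps exactly the terminals in $S$. Deleting a terminal does not raise the cost, so $h$ is non-decreasing.

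If $P=\{u,v\}$, we define two further quantities from the partial solutions that keep both terminals.
\begin{itemize}
\item Let $h_{\mathrm{cut}}$ be the minimum cost of one with no $u$--$v$ path.
\item For $j\in\{1,\dots,n\}$, consider those with a unique $u$--$v$ path. The edges of this path lie on no cycle of the partial solution. Give them lengths that sum to $j$, and add the costs of these lengths. Let $h_j$ be the minimum of $h_{\mathrm{cut}}$ and all costs obtained in this way.
\end{itemize}
Both $h_{\mathrm{cut}}$ and $h_j$ are at least $h(P)$. A piece has constantly many deletion pairs. For each of them, the cheapest lengths on a cycle or a path can be found by dynamic programming over the partial sums. So all these quantities can be computed in polynomial time.

To obtain $I'$, remove $A$ and $D$. Set $a:=h(\emptyset)$ and $\psi(S):=h(S)-h(\emptyset)$. If $P=\{u,v\}$, also add an edge $e^*=uv$ with $c_{e^*}:=h_{\mathrm{cut}}-h(P)$ and $c_{e^*,j}:=h_j-h(P)$. Property (1) is immediate.

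For (2), take a solution of $I$ and retain its part outside the piece. Let $S$ be the set of terminals that it keeps. If $|S|\le1$, then it pays at least $h(S)$ inside the piece. Otherwise, there are three cases.
\begin{itemize}
\item No surviving $u$--$v$ path lies inside the piece. Then the solution pays at least $h_{\mathrm{cut}}$ there, and we delete $e^*$.
\item Such a path survives inside the piece, but none survives outside. Then the solution pays at least $h(P)$ inside, and we keep $e^*$ as a bridge.
\item Such paths survive both inside and outside. Both are unique, because the surviving graph is a cactus, and together they form a cycle. Let $j\le n$ be the total length of the inside path. The solution pays at least $h_j$ inside the piece, and we keep $e^*$ with length $j$.
\end{itemize}
In every case we obtain a solution of $I'$ that is cheaper by at least $a$.

For (3), let $S$ be the set of terminals kept by the given solution. If $e^*$ is in its set $R$, insert a partial solution that attains $h_{\mathrm{cut}}$. If $e^*$ lies on a cycle and has length $j$, insert one that attains $h_j$. The cycle through $e^*$ then either disappears or keeps its total length. In all other cases, insert a partial solution that attains $h(S)$. No cycle then has edges both inside and outside the piece. The result is a solution of $I$, and its cost exceeds the given cost by at most $a$.
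\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:lr}
Let $w$ assign non-negative weights to the entries, not all zero. To \emph{subtract} $w$ means to replace the vector $c$ of entries by $c-\lambda w$, where $\lambda$ is the largest number for which this vector is non-negative. The weight of a solution is the total weight of the entries it uses. The algorithm applies the first step below whose condition holds.

\medskip
\noindent\textbf{Algorithm 1.} \emph{Input:} an extended instance. \emph{Output:} a solution.
\begin{enumerate}
\item If $H$ has no vertices, return the empty solution.
\item If $c_v=0$ for a vertex $v$, recurse on $H-v$, with $\psi$ restricted to the subsets of $P\setminus\{v\}$. Add $v$ to $X$ and return.
\item If $c_e=0$ for an edge $e$, recurse on $H-e$. Add $e$ to $R$ if both its ends are kept, and return.
\item If $\psi\ne0$, give weight $1$ to $c_v$ for each $v\in P$ and to each positive value of $\psi$. Subtract these weights, recurse, and return the result.
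\item If there is a piece, recurse on the instance $I'$ of Lemma~\ref{lem:piece}. Return the corresponding solution of $I$.
\item If some triangle is not free, give weight $1$ to $c_v$ for its three vertices, to $c_e$ for its three edges, and to every positive entry $c_{e,j}$ of its three edges. Subtract these weights, recurse, and return the result.
\item Otherwise, $H$ is irreducible. Give the weights of Theorem~\ref{thm:density} to the entries $c_v$ and $c_e$. Subtract these weights and recurse. Prune the result by Lemma~\ref{lem:prune}, and return it.
\end{enumerate}
In Step 4, the same amount is subtracted from all positive values of $\psi$, so $\psi$ remains non-decreasing.

\begin{lemma}\label{lem:alg}
Algorithm 1 runs in polynomial time and returns a solution of cost at most $3\,\OPT$.
\end{lemma}
\begin{proof}
Let $\mu$ be the initial number of vertices plus edges. Steps 2, 3 and 5 decrease the number of vertices plus edges. Steps 4, 6 and 7 keep the graph, and each turns at least one positive entry into zero. There are $O(\mu n)$ entries at any time, so there are $O(\mu^2n)$ calls. Only Step 7 divides, and it multiplies a common denominator of the entries by at most $24\mu$. Only Step 5 can increase the largest entry, and it does so by at most a constant factor. Hence all numbers have polynomial encoding length.

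We prove the ratio by induction on the depth of the recursion. In Steps 2 and 3, the optimum does not increase, and extending the solution costs nothing. Step 5 is covered by Lemma~\ref{lem:piece}.

For Steps 4, 6 and 7, we show that there is a number $\beta$ such that every solution has weight at least $\beta$, while the returned solution has weight at most $3\beta$.
\begin{itemize}
\item In Step 4, take $\beta=1$. A solution deletes a vertex of $P$ or uses the positive entry $\psi(P)$. It uses at most three entries of weight $1$.
\item In Step 6, take $\beta=1$. A solution that keeps all vertices and edges of the triangle has it as a cycle. Since the triangle is not free, the solution then uses a positive entry $c_{e,j}$. For the upper bound, an edge contributes at most $1$, and only if both its ends are kept. So a solution that deletes $0$, $1$, $2$ or $3$ vertices of the triangle has weight at most $3$, $2$, $2$ or $3$, respectively.
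\item In Step 7, take $\beta=B$ and apply Theorem~\ref{thm:density}.
\end{itemize}
Let $c'=c-\lambda w$. Let $Y$ be the returned solution, and let $Y^*$ be an optimal solution for $c$. By induction, $c'(Y)\le3c'(Y^*)$. This also holds after the pruning in Step 7. Indeed, that step does not change the entries $c_{e,j}$, so Lemma~\ref{lem:prune} applies to $c'$. Therefore
\[
c(Y)=c'(Y)+\lambda w(Y)\le3c'(Y^*)+3\lambda w(Y^*)=3c(Y^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $G$, the vertex costs $c$ and the set $L$, let $M:=3c(V)+1$. Form an extended instance on $G$ with the given vertex costs and $\psi=0$. For every edge $e$, set $c_e:=M$, $c_{e,1}:=0$, and $c_{e,j}:=M$ for $j\ge2$.

Every feasible set for $L$-cactus deletion gives a solution of the same cost. By Lemma~\ref{lem:alg}, Algorithm 1 returns a solution of cost at most three times the optimum of $L$-cactus deletion. This cost is at most $3c(V)<M$. Hence the solution has $R=\emptyset$, and all its lengths equal $1$. So $G-X$ is a cactus whose cycle lengths lie in $L$.
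\end{proof}

\begin{remark}\label{rem:edge}
Suppose that edges, rather than vertices, have costs and may be deleted. Take these costs as the entries $c_e$, and let $M$ exceed three times their sum. Set $c_v:=M$ for all vertices, and define $c_{e,j}$ as above. The same proof gives ratio $3$ for this problem.
\end{remark}

\end{document}
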